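# A short proof of the Lions–Seeger theorem on increasing velocity fields, with a sharp stability rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lions and Seeger proved that a coordinate-wise semi-increasing velocity field generates an almost everywhere unique flow, which has bounded compression and is stable under regularization. We derive the whole theorem from one elementary inequality, obtained by trapping an arbitrary trajectory between two trajectories of a smooth field. The inequality also shows that the flow is Hölder continuous in the $L^1$ norm of the field, with optimal exponent $1/2$. We then recover their results on stochastic flows, on linear equations, and on extremal solutions of nonlinear systems.

## 1. The theorem

On $\mathbb R^d$ we use the maximum norm. Put $Q_R=[-R,R]^d$ and $\mathbf 1=(1,\dots,1)$. Write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\ll y$ if $x_i<y_i$ for all $i$. A map is *increasing* if it preserves $\le$.

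A measurable field $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ is *admissible with constant $M$* if there are functions $m,\lambda\ge0$ with $\int_0^T(m+\lambda)\le M$ such that, for a.e. $t$,

$$
|b(t,x)|\le m(t)(1+|x|),\qquad x\mapsto b(t,x)+\lambda(t)x\ \text{ is increasing}. \tag{H}
$$

This is the standing hypothesis of [LS, Section 3].

As in [LS], a *trajectory* from $(s,x)$ is an absolutely continuous curve $X:[s,T]\to\mathbb R^d$ with $X(s)=x$ and

$$
b_*(t,X(t))\le \dot X(t)\le b^*(t,X(t))\quad\text{for a.e. }t.
$$

Here $b_*$ and $b^*$ are the coordinate-wise lower and upper semicontinuous envelopes in $x$. Every solution of $\dot X=b(t,X)$, and every Filippov solution, is a trajectory. We use the $W^{1,1}$ norm

$$
\|X\|=|X(s)|+\int_s^T|\dot X|\,dt\ \ge\ \sup_t|X(t)|.
$$

**Theorem 1.** *Let $b$ be admissible with constant $M$, and let $s\in[0,T]$.*

**(a)** *For a.e. $x$ there is exactly one trajectory $t\mapsto\phi_{t,s}(x)$ from $(s,x)$. It satisfies*
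$$\phi_{t,s}(x)=x+\int_s^t b(r,\phi_{r,s}(x))\,dr.$$

**(b)** *For all $t\in[s,T]$ and measurable $A\subset\mathbb R^d$,*
$$|\phi_{t,s}^{-1}(A)|\le e^{d\int_s^t\lambda}\,|A|.$$
*Moreover, $\phi_{t,s}\circ\phi_{s,r}=\phi_{t,r}$ a.e. whenever $r\le s\le t$.*

**(c)** *Let $c$ also be admissible with constant $M$, with flow $\psi$. For $R\ge1$ and $1\le p<\infty$,*
$$
\int_{Q_R}\|\phi_{\cdot,s}(x)-\psi_{\cdot,s}(x)\|^p\,dx\le C\,\|b-c\|_{L^1((0,T)\times Q_{R'})}^{1/2},
$$
*where $R'=R'(R,M)$ and $C=C(d,R,M,p)$.*

Suppose that $b^\varepsilon\to b$ a.e. and that (H) holds with common $m,\lambda$. By dominated convergence and (c), the flows converge in $L^p_{x,\rm loc}W^{1,1}_t$, and hence in $C_tL^p_{x,\rm loc}$, for all $p<\infty$. Thus Theorem 1 contains the main theorem of Lions and Seeger, [LS, Theorem 1.1], whose precise form is [LS, Theorems 3.1 and 3.2].

### Earlier work

The measure $\operatorname{div}b$ may have a singular part, so the theories of DiPerna–Lions [DL] and Ambrosio [A] do not apply. To my knowledge, the only previous proof of the theorem is the original one. It has five stages:

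1. a comparison principle for cooperative Lipschitz systems;
2. the construction of maximal and minimal flows by sup- and inf-convolution;
3. a second regularization, by one-sided mollifiers, showing that the minimal flow is the lower envelope of the maximal one;
4. almost everywhere continuity of increasing maps, obtained from Stepanov's theorem;
5. a separate $BV$ compactness argument for stability, which gives no rate.

Ambrosio, Bianchini, Renzi and Vitillaro [ABRV], building on Bianchini–Bonicatto [BB], recently treated general $BV$ fields under a one-sided compression condition. That much deeper theory gives uniqueness among flows of bounded compression, whereas (a) asserts uniqueness among all trajectories. Fields that are monotone in the inner-product sense form a different class when $d\ge2$; see [LS2], and [BG] for a stability estimate.

### What is new

Section 2 is a complete proof of Theorem 1. Existence, uniqueness and stability all follow from inequality (6). The proof needs no extremal flows, special regularizations, regularity theory of increasing maps, or compactness. It uses only the Cauchy–Lipschitz theorem, Liouville's formula, Gronwall's lemma and basic integration theory.

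The rate in (c) is also new, and Section 3 shows that it is optimal.

Sections 4 and 5 are supplements that recover [LS, Theorems 1.2 and 1.3]. We do not revisit the other material in [LS], such as the PDE characterizations of solutions, the $p=1$ endpoint for SDEs, or the Burgers selection example. No result of [LS] is used in our proofs.

Several ingredients have precedents. First-contact arguments for ordered systems are classical [Ka]. Shifts in the direction $\mathbf 1$ appear in [LS, Proposition 3.2]. Deriving a flow theory from one a priori estimate is the strategy of Crippa and De Lellis [CD]. For Sobolev fields, arbitrary trajectories are compared with a regular flow in [CC, BCD].

## 2. Proof of Theorem 1

### Preliminaries

**We may assume $\lambda=0$.** Put $\Lambda(t)=\int_0^t\lambda$. The substitution $\tilde X=e^{\Lambda}X$ maps the trajectories of $b$ bijectively onto those of the increasing field

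$$
\tilde b(t,y)=e^{\Lambda(t)}b(t,e^{-\Lambda(t)}y)+\lambda(t)y.
$$

It changes constants, radii and norms by amounts controlled by $M$, and it produces the exponential factor in (b). For two fields we use the sum of their functions $\lambda$.

So let all fields be increasing, and drop $s$ from the notation. We need three facts.

First, every trajectory satisfies, for a.e. $t$,

$$
y\ll X(t)\ \Rightarrow\ b(t,y)\le\dot X(t),\qquad X(t)\ll z\ \Rightarrow\ \dot X(t)\le b(t,z). \tag{1}
$$

Indeed, if $X(t)\ll z$, then all points near $X(t)$ are $\le z$, so $b^*(t,X(t))\le b(t,z)$. The other implication is symmetric.

Second, Gronwall's lemma gives $1+\|X\|\le e^M(1+|X(s)|)$. Hence

$$
\|X\|\le R':=e^M(R+2)\quad\text{if }X(s)\in Q_{R+1}. \tag{2}
$$

Third, call a field $c$ *smooth* if it is smooth in $x$ and each spatial derivative is locally bounded by an integrable function of $t$. A smooth increasing field has $\operatorname{div}c\ge0$. By Liouville's formula, its classical flow $\psi$ has Jacobian at least $1$, so

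$$
\int v(\psi_t(x))\,dx\le\int v(y)\,dy\quad\text{for all measurable }v\ge0. \tag{3}
$$

### The estimate

**Lemma 2.** *Let $b$ be increasing. Let $Y^\pm$ be absolutely continuous curves such that*

$$
Y^\pm(s)=x\pm h\mathbf 1,\qquad |\dot Y^\pm-b(t,Y^\pm)|\le e(t)\ \text{ a.e.},\qquad \int_s^Te\,dt<h.
$$

*Then every trajectory $X$ of $b$ from $x$ satisfies*

$$
\dot Y^--e\mathbf 1\ \le\ \dot X\ \le\ \dot Y^++e\mathbf 1\quad\text{a.e. on }[s,T]. \tag{4}
$$

*Proof.* Initially $Y^-\ll X\ll Y^+$. As long as this holds, (1) gives (4). Integrating (4) shows that every coordinate of $Y^+-X$ and of $X-Y^-$ stays at least $h-\int_s^Te>0$. So there is no first time at which one of these coordinates vanishes. ∎

**Proposition 3.** *Let $b,c$ be increasing and admissible with constant $M$. Suppose that $c$ is smooth, with flow $\psi$. Put*

$$
D(x)=\sup\{\|X-\psi(x)\|:\ X\text{ is a trajectory of }b\text{ from }x\},
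$$

*with $\sup\emptyset=0$, and put $\delta=\|b-c\|_{L^1((0,T)\times Q_{R'})}$. Then*

$$
\int_{Q_R}^*D(x)\,dx\le C(d,R,M)\sqrt\delta .
$$

Here $\int^*$ is the upper integral, so we need not check that $D$ is measurable.

*Proof.* Fix $h\in(0,1]$. For $x\in Q_R$, set

$$
Y^\pm(t)=\psi_t(x\pm h\mathbf 1),\qquad e(t)=\sum_\pm|b-c|(t,Y^\pm(t)),\qquad E(x)=\int_s^Te\,dt.
$$

By (2) and (3), $\int_{Q_R}E\le2\delta$.

Suppose that $E(x)<h$. Lemma 2 applies to any trajectory $X$ of $b$ from $x$. With the same $Y^\pm$ and $e$, it also applies to the trajectory $\psi(x)$ of $c$. So both velocities lie in the box (4), and for each $i$,

$$
\int_s^T|\dot X_i-\partial_t\psi^i_t(x)|\,dt\le\int_s^T(\dot Y_i^+-\dot Y_i^-+2e)\,dt\le Y_i^+(T)-Y_i^-(T).
$$

The last step uses $Y_i^+(s)-Y_i^-(s)=2h>2E(x)$. Summing over $i$ and writing $F=\sum_i\psi_T^i$, we obtain

$$
D(x)\le F(x+h\mathbf 1)-F(x-h\mathbf 1). \tag{5}
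$$

The right side is nonnegative for every $x$, as the case $b=c$ shows.

If instead $E(x)\ge h$, we use the bound $D(x)\le2R'$ from (2). In both cases,

$$
\boxed{\,D(x)\le F(x+h\mathbf 1)-F(x-h\mathbf 1)+\frac{2R'}{h}\,E(x).\,} \tag{6}
$$

Now integrate over $Q_R$. The two integrals of $F$ cancel except on the symmetric difference of $Q_R+h\mathbf 1$ and $Q_R-h\mathbf 1$. This set has measure at most $4d(2R)^{d-1}h$, and $|F|\le dR'$ on it. Therefore

$$
\int_{Q_R}^*D\le C\Big(h+\frac\delta h\Big).
$$

Take $h=\sqrt\delta$ if $0<\delta\le1$, and let $h\to0$ if $\delta=0$. If $\delta>1$, the bound $D\le2R'$ suffices. ∎

### Conclusion of the proof

Let $b^n$ be the standard mollifications of $b$ in $x$. They are smooth, increasing and admissible with constant $2M$, which we now use in defining $R'$. They converge to $b$ in $L^1((0,T)\times Q_L)$ for every $L$.

By Proposition 3, their flows $\phi^n$ form a Cauchy sequence in $L^1(Q_R;W^{1,1})$ for every $R$. Let $\phi$ be the limit. After passing to a subsequence, $\|\phi^n(x)-\phi(x)\|\to0$ for a.e. $x$.

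**Compression.** For an open set $U$, Fatou's lemma and (3) give

$$
|\phi_t^{-1}(U)|\le\liminf_n|(\phi^n_t)^{-1}(U)|\le|U|.
$$

By outer regularity, this holds for all measurable sets. Thus $\phi$ also satisfies (3).

**Existence.** For any bounded continuous field $v$, (2) and (3) give

$$
\begin{aligned}
\int_s^T\!\!\int_{Q_R}|b^n(t,\phi^n_t)-b(t,\phi_t)|
\le{}&\int_s^T\!\!\int_{Q_{R'}}\big(|b^n-v|+|b-v|\big)\\
&+\int_s^T\!\!\int_{Q_R}|v(t,\phi_t^n)-v(t,\phi_t)|.
\end{aligned}
$$

Let $n\to\infty$, and then let $v\to b$ in $L^1((s,T)\times Q_{R'})$. This shows that the left side tends to $0$. We may therefore pass to the limit in $\partial_t\phi^n=b^n(t,\phi^n)$. So for a.e. $x$, the curve $\phi(x)$ solves the equation in (a).

**Uniqueness.** Let $D_n$ be the function of Proposition 3 for the pair $(b,b^n)$. Taking the supremum over all trajectories $X$ of $b$ from $x$,

$$
\sup_X\|X-\phi(x)\|\le D_n(x)+\|\phi^n(x)-\phi(x)\|.
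$$

The upper integral of the right side over $Q_R$ tends to $0$. So the left side vanishes for a.e. $x$, which proves (a).

**Composition.** By the compression bound, for a.e. $x$ the point $\phi_{s,r}(x)$ is a point of uniqueness at time $s$. The restriction of $\phi_{\cdot,r}(x)$ to $[s,T]$ is a trajectory from that point. This completes (b).

**Stability.** Apply Proposition 3 to $b$ and the mollifications of $c$, with $X=\phi(x)$, and pass to the limit. This gives (c) for $p=1$. The case $p>1$ follows because $\|\phi(x)-\psi(x)\|\le2R'$ on $Q_R$. ∎

## 3. Two remarks

**The exponent $1/2$ is optimal for every $p$.** Take $d=1$, $T=2$ and $0<\eta<1$. For $t<1$, let

$$
b(t,x)=x,\qquad c(t,x)=x+(\eta-|x|)_+.
$$

For $t\ge1$, let $b=c=\operatorname{sgn}x$. Both fields are increasing and admissible uniformly in $\eta$, and $\|b-c\|_{L^1}=\eta^2$.

Start at time $0$ from $x\in(-\eta/4,0)$. At time $1$ the $b$-trajectory is negative. The $c$-trajectory is positive, since $c\ge\eta/2$ on $[-\eta/4,\infty)$ for $t<1$. At time $2$ they are at least $2$ apart. So the left side of (c) is at least $\eta/2=\frac12\|b-c\|_{L^1}^{1/2}$.

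**Vanishing additive noise.** Let $w$ be any continuous path with $w(s)=0$. A curve $X$ solves

$$X(t)=x+\int_s^tb(r,X(r))\,dr+\varepsilon w(t)$$

exactly when $X-\varepsilon w$ solves the ODE with field $b(t,\cdot+\varepsilon w(t))$. These fields are uniformly admissible for $\varepsilon\le1$, and they tend to $b$ in $L^1_tL^1_{x,\rm loc}$. So (c) gives convergence to $\phi$ for every such path. This contains [LS, Theorem 3.3].

## 4. Stochastic flows and linear equations

Fix a filtered probability space satisfying the usual conditions, with independent Brownian motions $W$ in $\mathbb R^k$ and $B$ in $\mathbb R^d$. As in [LS], assume that the $i$-th row $\sigma_i$ of the $d\times k$ matrix $\sigma$ depends only on $(t,x_i)$. Using the Euclidean norm on rows, assume also that

$$
|\sigma_i(t,0)|+\operatorname{Lip}\sigma_i(t,\cdot)\le\ell(t),\qquad\int_0^T\ell^2\le M. \tag{S}
$$

A *stochastic trajectory* from $(s,x)$ is a continuous adapted process with

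$$dX=\alpha\,dt+\sigma(t,X)\,dW,\qquad X_s=x,\qquad b_*(t,X)\le\alpha\le b^*(t,X),$$

where $\alpha$ is progressively measurable. Put $\rho(X,Y)=\mathbb E[1\wedge\sup_t|X_t-Y_t|]$.

**Theorem 4.** *Assume (H) and (S). For every $s$ and a.e. $x$ there is exactly one stochastic trajectory $\Phi_{\cdot,s}(x)$, and its drift is $b(t,\Phi_{t,s}(x))$. For $1<p<\infty$, the operators $P_{s,t}u=\mathbb E\,u(\Phi_{t,s})$ satisfy*

$$
\|P_{s,t}u\|_{L^p}\le C(d,M,p)\|u\|_{L^p}. \tag{7}
$$

*Let $b_n\to b$ a.e., with common $m,\lambda$ in (H), and let $0\le\varepsilon_n\to0$. Let $\Phi^n$ be the flow with drift $b_n$ and noise $\sigma\,dW+\sqrt{2\varepsilon_n}\,dB$. Then, for every $R$,*

$$
\sup_s\int_{Q_R}\rho\big(\Phi^n_{\cdot,s}(x),\Phi_{\cdot,s}(x)\big)\,dx\to0. \tag{8}
$$

*Proof.* The substitution of Section 2 preserves the form of (S), so we take $\lambda=0$. Itô's formula for $(1+\sum_ix_i^2)^{q/2}$ and Gronwall's lemma give

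$$
\mathbb E(1+|X_t|)^q\le C_q(1+|x|)^q\quad\text{for all }q\in\mathbb R. \tag{9}
$$

In this proof, *smooth* drifts have derivative bounds that are global in $x$. To approximate $b$, compose it with the coordinate-wise projection onto $Q_j$ and mollify. This gives smooth increasing drifts $c_j\to b$ a.e., with $|c_j|\le2m(1+|x|)$.

**Step 1: a substitute for (3).** Let $c$ be smooth and increasing, with stochastic flow $\Psi$. Suppose first that $\sigma$ has been mollified in $x$. An SDE with such smooth coefficients generates a flow of diffeomorphisms [Ku, §4.6]. By Itô's formula, its Jacobian $J$ satisfies

$$
\log J=\int_s^t\operatorname{div}c\,dr+\sum_i\Big(\int_s^t\sigma_i'\cdot dW-\frac12\int_s^t|\sigma_i'|^2dr\Big),
$$

with the coefficients evaluated along $\Psi$. Since $\operatorname{div}c\ge0$ and $|\sigma_i'|\le\ell$, we have $\mathbb EJ^{-q}\le C(d,M,q)$ for all $q>0$. For $u\ge0$, Hölder's inequality gives

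$$
\big(\mathbb E\,u(\Psi_t)\big)^p\le\mathbb E[u(\Psi_t)^pJ]\,\big(\mathbb EJ^{-1/(p-1)}\big)^{p-1}.
$$

Integrating in $x$ and changing variables proves (7) for $\Psi$.

The bound (7) passes to limits in probability. For lower semicontinuous $u\ge0$ this is Fatou's lemma, and every $u\ge0$ in $L^p$ has a lower semicontinuous majorant of almost the same norm. In particular, we may remove the mollification of $\sigma$.

Now let $|v|\le4m(t)(1+|x|)$. Using (7) with $p=2$ inside $Q_L$, and (9) with $q=2$ outside it, we get

$$
N_\Psi(v):=\int_{Q_{R+1}}\mathbb E\int_s^T|v|(t,\Psi_t(x))\,dt\,dx\le C\int_0^T\|v(t)\|_{L^2(Q_L)}dt+\frac CL. \tag{10}
$$

Hence, if such functions $v_n$ tend to $0$ a.e., then $N_\Psi(v_n)\to0$ uniformly in $s$ and $\Psi$.

**Step 2: the barrier estimate.** We claim that

$$
\int_{Q_R}^*\sup_X\rho(X,\Psi(x))\,dx\le C\delta^{1/4},\qquad\delta=N_\Psi(b-c), \tag{11}
$$

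where $X$ ranges over the stochastic trajectories of $b$ from $x$.

Fix $h\in(0,1]$. Let $Y^\pm=\Psi(x\pm h\mathbf 1)$ and $Z=Y^+-X$. By (S),

$$dZ_i=(c^i(t,Y^+)-\alpha_i)\,dt+Z_i\,\nu_i\cdot dW,\qquad|\nu_i|\le\ell,$$

where $\nu_i$ is a difference quotient of $\sigma_i$. As in [LS, Lemma 3.3], we divide by $\mathcal E_i=\exp(\int\nu_i\cdot dW-\frac12\int|\nu_i|^2dr)$. Itô's formula gives

$$
\frac{Z_i(t)}{\mathcal E_i(t)}=h+\int_s^t\frac{c^i(r,Y^+)-\alpha_i}{\mathcal E_i}\,dr.
$$

Let $K=\max_i\sup_t\mathcal E_i^{-1}$. Doob's inequality gives $\mathbb EK\le C$. As long as $Z\gg0$, the integrand above is at least $-K|b-c|(r,Y^+)$, by the argument for (1). So $X\ll Y^+$ on $[s,T]$ unless $KE\ge h$, where $E=\int_s^T|b-c|(r,Y^+)\,dr$. By the Markov and Cauchy–Schwarz inequalities,

$$
\mathbb P(KE\ge h)\le\mathbb E\sqrt{KE/h}\le C\sqrt{\mathbb EE/h}.
$$

The last expression does not depend on $X$, and its integral over $Q_R$ is at most $C\sqrt{\delta/h}$. The same argument applies to $Y^-$.

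The case $b=c$ shows that $Y^-\ll\Psi(x)\ll Y^+$ almost surely. So $G=\sum_i(Y_i^+-Y_i^-)$ is a nonnegative submartingale. It bounds $|X-\Psi(x)|$ whenever $X$ stays between the barriers. Doob's inequality gives

$$
\mathbb E[1\wedge\sup_tG_t]\le\sqrt h+\mathbb EG_T/\sqrt h.
$$

Also $\mathbb EG_T=F(x+h\mathbf 1)-F(x-h\mathbf 1)$, where $F=\mathbb E\sum_i\Psi_T^i$ is locally bounded by (9). As in Proposition 3, it follows that $\int_{Q_R}\mathbb EG_T\le Ch$.

The left side of (11) is therefore at most $C(\sqrt h+\sqrt{\delta/h})$. Choosing $h$ as in Proposition 3 proves the claim.

**Step 3: conclusion.** By (10) and (11), the flows $\Psi^j$ of $c_j$ are Cauchy in measure on $Q_R\times\Omega$, as maps into $C([s,T];\mathbb R^d)$. Their limit $\Phi$ is adapted for a.e. $x$. It inherits (7) and (9), and hence (10).

To identify its drift, write

$$
|c_j(\Psi^j)-b(\Phi)|\le|c_j-c_l|(\Psi^j)+|c_l(\Psi^j)-c_l(\Phi)|+|c_l-b|(\Phi).
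$$

Integrate over $(s,T)\times Q_R\times\Omega$. For fixed $l$, the middle term tends to $0$ by (9) and the Lipschitz bound for $c_l$. By (10), the other two terms are small when $j,l$ are large. The stochastic integrals converge by (S). So $\Phi(x)$ solves the SDE for a.e. $x$. Uniqueness follows from (11) with $c=c_j$, as in Section 2.

Finally, the matrices $(\sigma,\sqrt{2\varepsilon_n}I)$ satisfy (S) with a common constant. Let $\Psi^{j,n}$ be the flow with this noise and drift $c_j$. Then

$$\rho(\Phi^n,\Phi)\le\rho(\Phi^n,\Psi^{j,n})+\rho(\Psi^{j,n},\Psi^j)+\rho(\Psi^j,\Phi).$$

By (10) and (11), the integrals of the outer terms over $Q_R$ are small for large $j,n$, uniformly in $s$. The middle term is at most $C_j\sqrt{\varepsilon_n}$, by the usual estimate for Lipschitz coefficients. Letting $n\to\infty$ and then $j\to\infty$ proves (8). ∎

Put $a=\frac12\sigma\sigma^{\mathsf T}$. As in [LS], the solutions of

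$$
-\partial_tu-b\cdot\nabla u-\operatorname{tr}(a\nabla^2u)=0,\qquad
\partial_tf+\operatorname{div}(bf)-\nabla^2\!\cdot(af)=0
$$

associated with the flow are $u(t)=P_{t,T}u_T$ and $f(t)=P_{0,t}^*f_0$. For smooth data these are the classical solutions. Let $P^n$ be the operators associated with $\Phi^n$. They correspond to replacing $b$ by $b_n$ and adding viscosity $\varepsilon_n$.

**Corollary 5** ([LS, Theorem 1.2]). *Let $1<p<\infty$ and $u_T,f_0\in L^p$. Then $u\in C([0,T];L^p)$, and $f$ is a weakly continuous $L^p$-valued distributional solution. Under the approximations of Theorem 4, $u^n(t)\to u(t)$ strongly and $f^n(t)\to f(t)$ weakly in $L^p$, uniformly in $t$. If $\sigma=0$ and $\varepsilon_n=0$, the same statements hold in $L^p_{\rm loc}$.*

*Proof.* Let $v\in C_c^\infty$. By the Lipschitz continuity of $v$, and by (9) with $q=-d$,

$$
|P^n_{s,t}v-P_{s,t}v|(x)\le C_v\min\big\{\rho(\Phi^n_{\cdot,s}(x),\Phi_{\cdot,s}(x)),\ (1+|x|)^{-d}\big\}.
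$$

So (8) gives $\sup_{s\le t}\|P^n_{s,t}v-P_{s,t}v\|_{L^p}\to0$. By (7), this extends to all $v\in L^p$, and the data may also vary along a convergent sequence.

The map $(s,t)\mapsto P_{s,t}v\in L^p$ is continuous for smooth drifts, and hence in general by uniform convergence. The continuity and convergence of $f$ follow by duality. For $v\in C_c^\infty$, Itô's formula gives

$$P_{0,t}v=v+\int_0^tP_{0,r}\big(b\cdot\nabla v+\operatorname{tr}(a\nabla^2v)\big)\,dr.$$

Pairing this with $f_0$ gives the distributional equation.

Without noise, Gronwall's lemma gives $e^{-M}\le(1+|\phi_{t,s}(x)|)/(1+|x|)\le e^M$. So the solutions on a cube depend only on the data on a fixed larger cube, and all statements localize. ∎

## 5. Nonlinear systems

Consider the system

$$-\partial_tu-f(t,x,u)\cdot\nabla u=g(t,x,u),\qquad u(T)=u_T,$$

for $u$ with values in $\mathbb R^N$. Put $G=g+\lambda(t)u$. The hypotheses of [LS, Section 5] can be written as follows, with $m,\lambda\in L^1_+(0,T)$:

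- $f$ and $G$ are Borel and continuous in $u$, with $|f|\le m(1+|x|)$ and $|G|\le m(1+|u|)$;
- $f+\lambda x$ is increasing in $x$ and decreasing in $u$;
- $G$ is decreasing in $x$ and increasing in $u$;
- $u_T$ is decreasing, and $1+|u_T|\le K(1+|x|)$ for some $K\ge1$.

Let $\mathcal D$ be the set of Borel functions $u$ that are decreasing in $x$ and have $u/(1+|x|)$ bounded. We identify functions that agree a.e. at each time. For $u\in\mathcal D$, the field $b^u=f(t,x,u(t,x))$ is admissible; call its flow $\phi^u$. With $G^u=G(t,x,u(t,x))$, define

$$
\mathcal Su(s)=e^{\Lambda(s)-\Lambda(T)}\,u_T\circ\phi^u_{T,s}+\int_s^Te^{\Lambda(s)-\Lambda(t)}\,G^u(t)\circ\phi^u_{t,s}\,dt.
$$

This is the flow solution of $-\partial_tv-b^u\cdot\nabla v+\lambda v=G^u$ with $v(T)=u_T$. It belongs to $C_tL^2_{\rm loc}$ by Corollary 5, and we represent it by the limsup of its spatial mollifications. A *solution in the fixed point sense* is a function $u\in\mathcal D$ with $\mathcal Su=u$.

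**Corollary 6** ([LS, Theorem 1.3]). *There are solutions $u^-$ and $u^+$ such that every solution $u$ satisfies $u^-\le u\le u^+$.*

*Proof.* First let $b\le c$ be smooth increasing fields, with trajectories $X,Y$ from points $x\ll y$. While $X\ll Y$ we have $\dot X\le\dot Y$, so the strict order persists. By continuity, $x\le y$ implies $X\le Y$. The substitution and approximation of Section 2 extend this to admissible fields $b\le c$, for $x,y$ outside a null set.

Thus $\phi^u$ is increasing off a null set, and $u\le v$ implies $\phi^u\ge\phi^v$ a.e. It follows that $\mathcal S$ maps $\mathcal D$ into itself and preserves order.

Let $\mu(t)=\int_t^Tm$, and let $\mathcal D_K$ consist of those $u\in\mathcal D$ with

$$1+|u(t,x)|\le Ke^{2\mu(t)}(1+|x|).$$

For $u\in\mathcal D$, put $\kappa_u(t)=e^{-\mu(t)}\operatorname{ess\,sup}_x\frac{1+|u(t,x)|}{1+|x|}$. Since $1+|\phi^u_{t,s}(x)|\le e^{\mu(s)-\mu(t)}(1+|x|)$, we have

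$$\kappa_{\mathcal Su}(s)\le K+\int_s^Tm\,\kappa_u\,dt.$$

So $\mathcal S$ preserves $\mathcal D_K$. By Gronwall's lemma, $\mathcal D_K$ also contains every solution.

A decreasing function satisfies $u(t,x)\le u(t,x\wedge0)$. Hence $\mathcal D_K$ has the greatest element

$$\bar u(t,x)=\big(Ke^{2\mu(t)}(1+|x\wedge0|)-1\big)\mathbf 1.$$

The iterates $u_n=\mathcal S^n\bar u$ decrease to some $u^+\in\mathcal D_K$, and each of them dominates every solution. By continuity in $u$ and dominated convergence, $b^{u_n}\to b^{u^+}$ a.e. and $G^{u_n}\to G^{u^+}$ in $L^1_tL^2_{\rm loc}$. Corollary 5 then gives $\mathcal Su_n\to\mathcal Su^+$. So $u^+$ is the greatest solution. The construction of $u^-$ is symmetric. ∎
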